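# Even and Odd Vortex Necklaces of a Spinor Condensate on a Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinor condensate on a cylinder in a quadrupole field feels a synthetic radial magnetic field. Ho and Huang found variationally that it responds with an equatorial ring containing an even number of vortices. We minimize the small-core vortex energy over all vortex numbers, positions and circulations, for a general axial density profile. Let $a$ be the axial stiffness of one vortex. In the limit of small cores, the ground state is a regular ring of $N$ vortices for $N^2<6a$, and is not one for $N^2>8a$. The restriction to even $N$ fails at the sharp threshold $N^2=2a$. Above it, odd rings become ground states, leave the equator and break reflection symmetry spontaneously. On a long cylinder with the unlinearized spin texture, odd rings begin at $N^2>4S$, and we obtain the entire sequence of ground states for spins $S=1,2,3$.

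---

A superfluid on a cylinder has a quantum number that is absent in a disk, namely its circulation around the axis. When a gauge field drives the two ends in opposite directions, vortices must supply the difference between their circulations. The vortex pattern is then decided jointly by vortex repulsion and by the quantization of both currents.

Ho and Huang [1] proposed such a system: a spin-$S$ condensate on a cylinder, polarized by a quadrupole field. Their trial states gave no vortices for $S\le4$, an equatorial row of $4,6,8,10$ vortices for $S=5,6,7,8$, and two rows for larger $S$. They inferred from reflection symmetry that their two vortex types, A and B, come in pairs. Guenther, Massignan and Fetter [2] later showed that the two types differ by a uniform quantized flow. For annular condensates, vorticity is known to concentrate on a curve [3–5], but those results do not fix the individual positions or the parity of the vortex number. Curve-supported limits and the local stability of polygons are studied in [6], and optimal charges on prescribed circles in [7].

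Here we determine the ground state with no trial form for the flow or the pattern. We call a regular polygon of vortices at a common height a *necklace*. We prove that necklaces are global minimizers for a general density profile, up to vortex numbers that diverge as the cores shrink. We also find that the pairing rule fails well before the necklace splits. All theorems concern the standard small-core energy, Eq. (4) below. Results come first, and proofs are collected in Sec. IV.

***I. The vortex energy for a general density profile:***

With lengths in units of the cylinder radius, the functional of [1] is
$$
\int d\varphi\,dz\Big[|\partial_z\phi|^2+|(-i\partial_\varphi+SA)\phi|^2-\big(\tilde\mu-\tilde V(z)\big)|\phi|^2+\tfrac{\tilde g}{2}|\phi|^4\Big].\tag{1}
$$
The quadrupole texture gives $A=2z/\sqrt{1+4z^2}$, which was linearized in [1] to $A=2z$. We allow either form.

Let $n(z)$, $|z|<L$, be the Thomas–Fermi density, with $n(0)=1$. We take it to be smooth, positive, even and nonincreasing in $|z|$. Put $\Lambda=\ln(1.46/\xi)$, where $\xi=\tilde\mu^{-1/2}$ is the healing length, and define
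$$
I=\int_{-L}^{L}n,\qquad \nu(z)=\int_0^z n,\qquad \chi(z)=\int_z^L nA .\tag{2}
$$

As in [1], we consider singly quantized vortices of the sign favored by the field. Their positions are $\mathbf r_j=(\varphi_j,z_j)$, $j=1,\dots,N$. If $q$ is the winding number around the lower end, the winding number at height $z$ is $\ell(z)=q-\#\{j:z_j<z\}$. In the language of [1], $q$ counts B vortices and $q'=N-q$ counts A vortices. Only these totals affect the flow. We write $d=q-q'$, which has the parity of $N$.

We measure energy from the state of constant phase, in units of $2\pi$ times the central density. The azimuthally averaged flow contributes
$$
\int n\,(\ell^2+2SA\ell)\,dz=\sum_{j,k}g_0(z_j,z_k)-2S\sum_j\chi(z_j)+Ib^2 ,
$$
where
$$
b=\frac d2+\frac1I\sum_j\nu(z_j),\qquad g_0(z,z')=\frac1I\Big(\frac I2+\nu(z_<)\Big)\Big(\frac I2-\nu(z_>)\Big).
$$

The other harmonics follow from the stream function of the divergence-free current. Let $\mathcal L=-n\,\partial_z n^{-1}\partial_z$ act in $L^2(dz/n)$ with Dirichlet conditions. Denote its eigenvalues by $\mu_i^2>0$, its eigenfunctions by $\psi_i$, and its heat kernel by $p_t(z,z')$. Harmonic $k$ has Green function $(\mathcal L+k^2)^{-1}$, and $g_0$ is the case $k=0$. Their sum is
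$$
G(\mathbf r,\mathbf r')=\int_0^\infty p_t(z,z')\,\Theta_t(\varphi-\varphi')\,dt,\qquad \Theta_t(\theta)=\sum_{k\in\mathbb Z}e^{-tk^2+ik\theta}.\tag{3}
$$
Cutting off each self-energy at the local healing length gives
$$
\mathcal E=\sum_{j\ne k}G(\mathbf r_j,\mathbf r_k)+\sum_jV(z_j)+Ib^2,\qquad V=\Lambda n-2S\chi+V_0 .\tag{4}
$$
Here $V_0=\frac12n\ln n+\lim_{\mathbf r'\to\mathbf r}[G+n\ln|\mathbf r-\mathbf r'|]$ is smooth, even, and independent of $S$ and $\Lambda$. This is the usual small-core reduction of (1); see [8] for its justification in a planar trap.

***II. Even and odd necklaces:***

We first fix the profile and let $\Lambda$ be large. Since (4) does not apply at the edge of the cloud, vortices are restricted to an arbitrary fixed band $|z|\le L_0<L$.

We assume that $\chi/n$ has a unique, nondegenerate maximum at $z=0$, so that vortices first appear at the equator. This holds for box traps and harmonic traps with either $A$. For the harmonic profile $n=1-z^2/L^2$, the monotonicity of $A/z$ gives $\chi\le AL^2n^2/4z$ for $z>0$, and hence $(\chi/n)'\le-A/2$.

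Define the stiffness and the driving strength by
$$
a=\frac\Lambda2\Big(n-\frac{\chi}{\chi(0)}\Big)''(0)>0,\qquad x=-V(0)=2S\chi(0)-\Lambda-V_0(0).\tag{5}
$$
At fixed $S$, the chemical potential tunes $x$ continuously. An equatorial necklace with $d=0$ has energy
$$
e_N=F(N)-Nx,\qquad F(N)=\sum_i\psi_i(0)^2\,\frac{\pi N}{\mu_i}\Big[\coth\frac{\pi\mu_i}{N}-\coth\pi\mu_i\Big].\tag{6}
$$
We use this formula for all real $N\ge0$, and we shall see that $F$ is strictly convex. Let $\bar N$ minimize $e_N$. For odd $N$, the energies $e_{N-1}$ and $e_{N+1}$ cross at $x_N=\frac12[F(N+1)-F(N-1)]$. The vortex-free state counts as the necklace with $N=0$.

**Theorem 1.** *Fix $\epsilon>0$ and a large constant $C_0$. For sufficiently large $\Lambda$ and $|x|\le C_0\sqrt\Lambda$, the following hold.*

*(a) If $\bar N^2\le(6-\epsilon)a$, every ground state of (4) is a necklace with $N=\bar N+O(1)$. An even necklace has $d=0$ and lies on the equator. An odd one has $d=\pm1$ and lies at height $\mp(1+o(1))/2a$.*

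*(b) Every even $N$ with $N^2\le(6-\epsilon)a$ occurs on an interval of $x$. An odd $N$ with $N^2\le(2-\epsilon)a$ never occurs. An odd $N$ with $(2+\epsilon)a\le N^2\le(6-\epsilon)a$ is the ground state in the window*
$$
|x-x_N|<\frac N{4a}-\frac1{2N}+o(1/N).\tag{7}
$$

*(c) If $\bar N^2\ge(8+\epsilon)a$, no ground state is a necklace.*

The two terms in (7) have simple origins. An odd necklace must carry unequal currents at the two ends. To leading order, this raises its energy to exactly the mean of its two even neighbors. The discreteness of the vortices adds a further $1/2N$, while sliding along the axis recovers $N/4a$. The gain wins when $N^2>2a$. The two choices $d=\pm1$ are exchanged by the symmetry $(\varphi,z)\to(-\varphi,-z)$, which is therefore spontaneously broken.

For the model of [1], with a harmonic trap and $A=2z$, we have $a=\Lambda/L^2\simeq S$. Odd necklaces thus begin at $N\simeq\sqrt{2S}$, and the necklace remains optimal at least up to $N\simeq\sqrt{6S}$.

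As a check, the large-$N$ form of (6) at $L=1$ is $e_N\simeq N(\Lambda-S-\ln N)+N^2/3$. For $\xi=10^{-2}$, its even minimizers at $S=5,6,7,8$ are $4,6,8,10$, as in [1]. This comparison is only illustrative, because $\Lambda\approx5$ there.

The instability in (c) is the zigzag mode familiar from ion chains [9]. For the two-row states proposed in [1], the best arrangement can be found at every $\Lambda$.

**Proposition.** *Let $N$ be even and $Z>0$. Among all states with $|z_j|=Z$ for every $j$, the minimizer of (4) is unique up to rotation. It has $d=0$ and consists of two regular $N/2$-gons at heights $\pm Z$, rotated relative to each other by $2\pi/N$.*

We next show that necklaces do not require large spin. Take a long box, $n=1$, with the unlinearized $A$, and put
$$
\Phi(z)=S\big(\sqrt{1+4z^2}-1\big),\qquad X=\Phi(L)-\Lambda .
$$
We drop the images in the two ends, which are $O(e^{-2L})$ for vortices near the equator. Harmonic $k\neq0$ then has Green function $e^{-|k||z-z'|}/2|k|$. Summing these and integrating the averaged flow turns (4) into
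$$
\mathcal E=-NX+\frac L2(N^2+d^2)+W,\qquad W=\sum_j[\Phi(z_j)+d\,z_j]-\ln|\Delta|^2,\tag{8}
$$
where $|\Delta|^2=\prod_{j<k}[2\cosh(z_j-z_k)-2\cos(\varphi_j-\varphi_k)]$. Competing states may have any vortex number up to an arbitrary fixed bound of at least $2S$.

**Theorem 2.** *Let $S\ge1$ be an integer, let $N_S=2\min(S,\lfloor\sqrt{3S}\rfloor)$, and let $\Lambda$ be sufficiently large. As $L$ increases, the vortex number in the ground state of (8) goes from $0$ to $2S$.*

*Every ground state with $N\le N_S$ is a necklace, and every even $N\le N_S$ occurs, on the equator. An odd $N<N_S$ occurs if and only if $N^2>4S$. It then lies at height $\pm1/(2\sqrt{4S^2-1})$ and is the ground state for*
$$
|X-X_N|<N\eta-\gamma_N,\tag{9}
$$
*where $\eta=S-\sqrt{S^2-1/4}$ and*
$$
X_N=NL-\tfrac12\big[(N+1)\ln(N+1)-(N-1)\ln(N-1)\big],
$$
$$
\gamma_N=\tfrac12\big[(N+1)\ln(N+1)+(N-1)\ln(N-1)\big]-N\ln N .
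$$
*No ground state with $N^2>16S$ is a necklace.*

The stiffness is now $\Phi''(0)/2=2S$, so these thresholds agree with Theorem 1. The steps occur at $L\simeq\Lambda/(2S-N)$, and the resulting sequences are:

| $S$ | Successive necklace ground states |
|---|---|
| 1 | 0, 2 (complete) |
| 2 | 0, 2, **3**, 4 (complete) |
| 3 | 0, 2, 4, **5**, 6 (complete) |
| 6 | 0, 2, 4, **5**, 6, **7**, 8, … |
| 8 | 0, 2, 4, 6, **7**, 8, … |

***III. Signature of an odd necklace:***

A necklace satisfies $\phi(\varphi+2\pi/N,z)=e^{2\pi iq/N}\phi(\varphi,z)$. Free expansion preserves this rotational symmetry, so the interference of the two end currents has $N$-fold symmetry. An odd necklace therefore gives an odd number of azimuthal fringes, which a paired state cannot do.

The quantity $b=I^{-1}\int n\ell\,dz$ is the total axial angular momentum per atom in units of $\hbar$. It vanishes for even necklaces and tends to $\pm\frac12$ for odd ones. Its sign is opposite to that of the axial displacement.

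***IV. Details of the proofs:***

Below, $c$ and $C$ are positive constants independent of $\Lambda$ and $N$.

**A. An inequality for the angles.** Define
$$
\vartheta_N(t)=N\sum_{m\in\mathbb Z}e^{-tm^2N^2},\qquad w=\partial_N\vartheta_N,\qquad y=\Theta_t(0)-\vartheta_N+Nw .
$$

**Lemma.** *Let $N\ge1$ be an integer. For any number of angles and any positive semidefinite matrix $P$ with nonnegative entries,*
$$
\sum_{j\ne k}P_{jk}\Theta_t(\varphi_j-\varphi_k)\ \ge\ w\sum_{j,k}P_{jk}-y\sum_jP_{jj}.\tag{10}
$$
*Equality holds for a regular $N$-gon with constant $P$. Equality requires $\varphi_j-\varphi_k$ to be a nonzero multiple of $2\pi/N$, modulo $2\pi$, whenever $j\neq k$ and $P_{jk}>0$.*

*Proof.* We use the one-dimensional auxiliary function of Cohn and Kumar [10], and include its construction. The function $\Theta_t$ is the periodization of $g(\theta)=\sqrt{\pi/t}\,e^{-\alpha s}$, where $s=u^2$, $u=N\theta/2\pi$ and $\alpha=\pi^2/N^2t$.

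Let $(\sigma_i)=(1,1,4,4,9,9,\dots)$ and $Q_r(s)=\prod_{i>r}(1-s/\sigma_i)$. Telescoping the ratios $Q_r(s)/Q_r(-\lambda)$ gives
$$
\frac1{s+\lambda}=\sum_{r\ge1}\frac{Q_r(s)}{\sigma_rQ_{r-1}(-\lambda)}+\frac{Q_0(s)}{(s+\lambda)Q_0(-\lambda)} .
$$
Each $1/Q_r(-\lambda)$ is the Laplace transform of a probability density $\rho_r$, that of a sum of independent exponential variables. Inverting the transform,
$$
e^{-\alpha s}=\sum_{r\ge1}\frac{\rho_{r-1}(\alpha)}{\sigma_r}Q_r(s)+\Big(\frac{\sin\pi u}{\pi u}\Big)^2\int_0^\alpha e^{-(\alpha-\alpha')s}\rho_0(\alpha')\,d\alpha'.\tag{11}
$$
Every $Q_r$ is a product of two functions of the form
$$
\prod_{j>k}\Big(1-\frac{u^2}{j^2}\Big)\ \propto\ \int_{-\pi}^{\pi}\cos^{2k}(\omega/2)\,e^{i\omega u}\,d\omega .
$$
Thus (11) splits $g$ as $f+D$. The Fourier transform of $f$ is nonnegative and supported in $[-N,N]$. The remainder $D$ is nonnegative and $O(\theta^{-4})$, and its zeros are double zeros at the nonzero multiples of $2\pi/N$.

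Periodizing gives $\Theta_t\ge f^{\rm per}=\sum_{|k|<N}c_ke^{ik\theta}$ with $c_k\ge0$. Since $P$ is positive semidefinite, the harmonics $k\ne0$ contribute nonnegatively to $\sum_{j,k}P_{jk}f^{\rm per}(\varphi_j-\varphi_k)$. This proves (10) with constants $c_0$ and $f^{\rm per}(0)$, together with the necessary condition for equality.

To identify the constants, use the Poisson formula $\sum_mf(2\pi m/N')=N'c_0$, valid for real $N'\ge N$. At $N'=N$ it gives $Nc_0=\vartheta_N-D(0)$. Its derivative there gives $c_0=w$, because $f'=g'$ at the nodes. Hence $f^{\rm per}(0)=\Theta_t(0)-D(0)=y$. Finally, $\sum_{l=0}^{N-1}\Theta_t(2\pi l/N)=\vartheta_N$ gives equality for the polygon. ∎

The proof also shows that $0\le y\le\min(Nw,\Theta_t(0))$. By Poisson summation,
$$
w=2\pi^{5/2}\tau^{-3/2}\sum_{j\in\mathbb Z}j^2e^{-\pi^2j^2/\tau},\qquad\tau=N^2t .
$$
So $w$ is positive and bounded, and it tends to 1 as $\tau\to\infty$.

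**B. Reduction to one variable.** The matrix $P_{jk}=p_t(z_j,z_k)$ is positive semidefinite and has positive entries, whatever the profile. Apply the Lemma and integrate over $t$, writing
$$
K(z,z')=\int_0^\infty p_t(z,z')\,w\,dt,\qquad J(z)=\int_0^\infty p_t(z,z)\,y\,dt .
$$
The kernel $K$ is positive semidefinite. Testing it on $\sum_j\delta_{z_j}-N\delta_Z$, we find, for any height $Z$ and any state with $N'$ vortices,
$$
\mathcal E-Ib^2\ \ge\ E_N^0(Z)+\sum_j[U(z_j)-U(Z)]+(N'-N)\,U(Z).\tag{12}
$$
Here
$$
U(z)=V(z)+2NK(z,Z)-J(z),\qquad E^0_N(Z)=N[V(Z)+NK(Z,Z)-J(Z)].
$$
The $N$-necklace at height $Z$ attains equality. Also $E^0_N(0)=e_N$ and $dE_N^0/dZ=NU'(Z)$. For $Z=0$ we have $U(0)=F'(N)-x$. Inequality (12) holds for every $\Lambda$. It reduces global optimality to a statement about the single function $U$.

**C. Estimates.** The operator $\mathcal L$ is unitarily equivalent to $-\partial_z^2+\sqrt n\,(n^{-1/2})''$, whose potential is smooth in the interior. The standard short-time expansion [11] gives, on the band,
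$$
p_t=\sqrt{n(z)n(z')}\,\big[p_t^0(z-z')+R_t(z,z')\big],\qquad p^0_t(s)=\frac{e^{-s^2/4t}}{\sqrt{4\pi t}} .
$$
For $t\le1$ and $j\le2$, one has $|\partial^jR_t|\le Ct^{(1-j)/2}$ and $|\partial_z^j[R_t(z,z)]|\le C\sqrt t$. For $t\ge1$, the kernel and its derivatives decay exponentially in $t$.

It follows that $K$ and its first derivatives are bounded uniformly in $N$. The diagonal $K(z,z)$ is bounded in $C^2$ and is at least $c$. The bound on $y$ gives $J=O(\ln2N)$ in $C^2$.

For the second derivative of $K$, use $\partial_s^2p^0_t\ge-p_t^0(0)/2t$ and
$$
\int_0^\infty\frac{w\,dt}{2t\sqrt{4\pi t}}=\frac N{\pi^2}\sum_{j\ge1}\frac1{j^2}=\frac N6 .
$$
Since $n\le1$, this gives
$$
\partial_z^2K(z,Z)\ge-N/6-C.\tag{13}
$$

For $|x|\le C_0\sqrt\Lambda$, we have $V=\Lambda(n-\chi/\chi(0))+O(\sqrt\Lambda)$ in $C^2$. Hence for $N\le C\sqrt\Lambda$, a necklace at height $Z$ has energy
$$
e_N+Na_ZZ^2+I\Big(\frac d2+\frac NI\nu(Z)\Big)^2,\tag{14}
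$$
where $a_Z=a+O(\Lambda Z^2+\sqrt\Lambda)$, and $a_Z\ge c\Lambda$ throughout the band.

Differentiating (6) gives
$$
F''(N)=\sum_i\frac{2\psi_i(0)^2}{\mu_i^2}\,\frac{s_i^3\cosh s_i}{\sinh^3s_i},\qquad s_i=\frac{\pi\mu_i}N .
$$
Now $\sum_i\psi_i(0)^2/\mu_i^2=g_0(0,0)=I/4$, and Lazarević's inequality states that $s^3\cosh s<\sinh^3s$ for $s>0$. Therefore $0<F''<I/2$.

The deficit $I/2-F''$ is the integral of $p_t(0,0)$ against $2-\partial_N^2(N\vartheta_N)$, which is a bounded and exponentially decaying function of $N^2t$. Replacing $p_t(0,0)$ by $p_t^0(0)=\int_0^\infty e^{-t\mu^2}d\mu/\pi$ thus costs $O(N^{-3})$, and
$$
\frac I2-F''=\frac2N\int_0^\infty\Big(\frac1{s^2}-\frac{s\cosh s}{\sinh^3s}\Big)ds+O(N^{-3})=\frac1N+O(N^{-3}).
$$
In particular $F''\ge c$ for $N\ge1$, and
$$
\tfrac12(e_{N-1}+e_{N+1})=e_N+\frac I4-\delta_N,\qquad 0<\delta_N=\frac1{2N}+O(N^{-3}).\tag{15}
$$

**D. Proof of Theorem 1.** Fix $N$ with $N^2\le(6-\epsilon)a$, and let $Z=O(1/\Lambda)$. By (13),
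$$
U''(z)\ge2a-N^2/3-C(\Lambda z^2+\sqrt\Lambda).
$$
So $U''\ge c\Lambda$ on a fixed neighborhood of $0$. Outside that neighborhood $U\ge c\Lambda$, whereas $U(Z)=O(\sqrt\Lambda)$. If $Z$ is a critical point, it follows that $U(z)-U(Z)\ge c\Lambda(z-Z)^2$ on the whole band. The same argument applies to $U+2b_0\nu$ for any bounded $b_0$.

*Fixed vortex number.* Take $Z=0$, so that $U$ is even. Then (12) and $|b-d/2|\le I^{-1}(N\sum z_j^2)^{1/2}$ give
$$
\mathcal E\ge e_N+c\Lambda\sum_jz_j^2+Ib^2\ge e_N+\frac{Id^2}4\Big(1-\frac{CN}\Lambda\Big).
$$
Comparison with (14) excludes $|d|\ge2$. For even $N$ the minimum is $e_N$. By the equality condition in the Lemma, only the equatorial necklace attains it.

For odd $N$ and $d=\pm1$, let $Z$ minimize (14), and let $b_0$ be the corresponding value of $b$. Then $Z=-d(1+o(1))/2a$, and stationarity says that $(U+2b_0\nu)'(Z)=0$. Add to (12) the tangent inequality
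$$
Ib^2\ge Ib_0^2+2b_0\sum_j[\nu(z_j)-\nu(Z)].
$$
This shows that the necklace at height $Z$ is the unique minimizer for that $d$, up to rotation. By (14) and (15), its energy is
$$
e_N+\frac I4-\frac N{4a}(1+o(1))=\frac{e_{N-1}+e_{N+1}}2+\delta_N-\frac N{4a}(1+o(1)).\tag{16}
$$

*Choice of vortex number.* Suppose $\bar N^2\le(6-\epsilon)a$, and put $N_*=\lfloor\sqrt{(6-\epsilon/2)a}\rfloor$. Apply (12) with $N=N_*$ and $Z=0$. Since $U(0)=F'(N_*)-x>0$, every state with $N'\ge N_*$ has energy at least $e_{N_*}$. By convexity, this exceeds the energy of the best even necklace. The sectors below $N_*$ were solved above, which proves (a).

If $N$ is odd and $N^2\le(2-\epsilon)a$, the correction $\delta_N-(1+o(1))N/4a$ in (16) is positive. For large $N$ this follows from (15), and for bounded $N$ from $\delta_N>0$. One of the even neighbors then always has lower energy.

If $N^2\ge(2+\epsilon)a$, the correction is negative. The energies $e_{N\pm1}$ differ from their mean by $\pm(x_N-x)$, so the odd necklace beats both in the window (7). All other sectors lie higher by a constant, since $F''\ge c$ and all negative corrections in (16) are $o(1)$. For the same reason, every even $N$ survives between the neighboring windows. This proves (b).

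*Instability.* Suppose that a necklace is a ground state and $\bar N^2\ge(8+\epsilon)a$. Its energy is at most zero and $K(Z,Z)\ge c$, so $N\le C\sqrt\Lambda$. Comparing (14) with the best even necklace gives $N=\bar N+O(1)$, $Z=o(1)$ and $b=O(1)$.

Displace the vortices axially by $\zeta_j\propto\cos(2\pi kj/N)$, with $k=\lfloor N/2\rfloor$. The first variation vanishes. By part C, the second axial derivatives of $G$ at angular separation $\theta$ equal those of $-\frac12n(Z)\ln[2\cosh(z-z')-2\cos\theta]$, up to $O(1/|\theta|)$. These errors sum to $O(N\ln N)$ per vortex. We also have
$$
\sum_{l=1}^{N-1}\frac{1-\cos(2\pi kl/N)}{4\sin^2(\pi l/N)}=\frac{k(N-k)}2=\frac12\Big\lfloor\frac{N^2}4\Big\rfloor.\tag{17}
$$
The second-order energy change is therefore $[a-N^2/8+o(\Lambda)]\sum_j\zeta_j^2<0$, a contradiction. This proves (c). ∎

**E. Proof of the Proposition.** When all $|z_j|=Z$,
$$
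p_t(z_j,z_k)=p_t(Z,-Z)+[p_t(Z,Z)-p_t(Z,-Z)]\,\mathbf 1_{z_j=z_k}.
$$
Both coefficients are positive, the second being a sum of squares of odd eigenfunctions. Apply the Lemma with parameter $N$ to the first term and with parameter $N/2$ to the second. Use also $\sum_{j,k}\mathbf 1_{z_j=z_k}\ge N^2/2$ and $Ib^2\ge0$. The term $\sum_jV(z_j)$ is fixed.

Equality holds exactly when the rows have equal size, each row is regular, their joint projection is a regular $N$-gon, and $d=0$. ∎

**F. Proof of Theorem 2.** Suppose $q'>S$, and remove the highest vortex at fixed $q$. This lowers $(\ell+SA)^2$ above it, because $A<1$. It also saves $\Lambda$, while the nonzero harmonics of its interaction with the other vortices are bounded below by $-(N-1)\ln4$. So a ground state has $q'\le S$, and likewise $q\le S$. Hence $N+|d|\le2S$.

Following Mahler [12], apply Hadamard's inequality to the Vandermonde matrix $e^{ik(\varphi_j+i(z_j-Z))}$, with $k=-\frac{N-1}2,\dots,\frac{N-1}2$. For any $Z$,
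$$
\ln|\Delta|^2\le N\ln N+\sum_jH(z_j-Z),\qquad H(s)=\ln\frac{\sinh Ns}{N\sinh s}.\tag{18}
$$
When all $z_j=Z$, equality holds only for the regular polygon.

Since $H(s)\le(N-1)|s|$ and $\Phi\ge2S|z|-S$, we have $W\ge\sum_j|z_j|-C$. The vortices thus stay near the equator, and $\min W=O(1)$ in every remaining sector. For bounded $L$ and large $\Lambda$ there are no vortices. For large $L$, the term $Ld^2/2$ forces $|d|\le1$.

We need the bound $\coth u-1/u\le u/r$, where $r=\sqrt{9+u^2}$. The left side solves $v'=1-v^2-2v/u$. The right side is a supersolution, with excess $(2r-3)(r-3)/r^3\ge0$, and both vanish at $u=0$. This proves the bound. Together with $\coth s>1/s$, it gives
$$
H'(s)<\big[(N^2s/3)^{-2}+N^{-2}\big]^{-1/2}\qquad(s>0).\tag{19}
$$

*Even $N\le N_S$.* Here $N^2/3\le4S$ and $N\le2S$. Since $\Phi'(s)=[(4Ss)^{-2}+(2S)^{-2}]^{-1/2}$, (19) gives $\Phi>H$ away from $0$. The equatorial necklace is therefore the only minimizer, with $W=-N\ln N$.

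*Odd $N<N_S$.* Here $N\le B:=2S-1$ and $N^2/3\le4S-3$. By symmetry take $d=-1$. Choose $Z=1/(2\sqrt{4S^2-1})$, so that $\Phi'(Z)=1$ and $\Phi(Z)-Z=-\eta$.

For $s>0$, put $v=\Phi'(Z+s)-1\in(0,B)$ and $T(v)=(B-v)(B+2+v)$. Inverting $\Phi'$ gives $2(Z+s)=(1+v)/\sqrt{T(v)}$. Hence
$$
2s\sqrt{T(v)}=v+1-\sqrt{\frac{T(v)}{T(0)}}\le v+\frac{v(v+2)}{B(B+2)}\le v\Big(1+\frac1B\Big).
$$
Also $T(v)\ge(B^2-v^2)(1+1/B)$ and $4B^2/(1+1/B)\ge(2B-1)^2$. Together these give
$$
v^{-2}\le[(4S-3)s]^{-2}+B^{-2},
$$
so $v>H'(s)$ by (19).

Because $\Phi''$ is even and decreasing in $|z|$, we also have $1-\Phi'(Z-s)\ge v$. Integration gives $\Phi(z)-z+\eta>H(z-Z)$ for all $z\ne Z$. The necklace at height $Z$ is therefore the only minimizer, with $W=-N\ln N-N\eta$.

*Comparison of sectors.* The least energy with $N$ vortices is $-NX+L\lceil N^2/2\rceil+\min W$. For large $L$, a single even sector wins unless $X=NL+O(1)$ for some odd $N<2S$. In that case only $N-1$, $N$ and $N+1$ compete. Since $\Phi'(L)\to2S$, increasing $L$ passes through these values in order.

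For odd $N<N_S$, the two even energies cross at $X_N$. The odd energy differs from their mean by $\gamma_N-N\eta$, which gives (9). To find its sign, note that
$$
\gamma_N=\sum_{k\ge1}\frac{N^{1-2k}}{2k(2k-1)},\qquad \frac1{8S}<\eta<\frac1{8S-2}.
$$
If $N^2>4S$, then $N\eta>N/8S\ge N/[2(N^2-1)]>\gamma_N$. Otherwise $N^2\le4S-3$, since $N$ is odd, and then $N\eta<1/2N<\gamma_N$.

Finally, by (17), the zigzag displacement of a necklace changes $W$ at second order by $\frac12(\Phi''(Z)-\lfloor N^2/4\rfloor)\sum_j\zeta_j^2$. This is negative whenever $N^2>16S$. For even $N$, use $\Phi''\le4S$. For odd $N$, use $\lfloor N^2/4\rfloor\ge4S>\Phi''(Z)$, which holds because $Z\ne0$. ∎

***Concluding Remarks:***

Within the small-core energy, the necklace of [1] is a true ground state for a general class of traps, and on a long cylinder it occurs for every integer spin $S\ge1$. Its vortices need not be paired. Odd necklaces begin at $N^2\simeq2a$, which is half the vortex number at which the ring buckles.

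Several questions are not settled here. We have not proved that the necklace is optimal for $6a<N^2<8a$. The two-row state is shown to be optimal only among states with a common $|z_j|$. The theorems require small cores, and we have not computed how small, although (12) gives a one-variable test at any given $\Lambda$. The reduction from (1) to (4) is taken as standard and is not proved here. Its corrections are expected to vanish as a power of $\xi$, whereas the windows (7) shrink only as $\Lambda^{-1/2}$ and the windows (9) do not shrink at all.

**References**

[1] T.-L. Ho and B. Huang, Phys. Rev. Lett. **115**, 155304 (2015); arXiv:1503.00300.

[2] N.-E. Guenther, P. Massignan and A. L. Fetter, Phys. Rev. A **96**, 063608 (2017).

[3] A. Aftalion, S. Alama and L. Bronsard, Arch. Ration. Mech. Anal. **178**, 247 (2005).

[4] S. Alama, L. Bronsard and V. Millot, arXiv:0906.4862.

[5] N. Rougerie, arXiv:1009.1982.

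[6] C. García-Azpeitia and T. Hudson, arXiv:2611.03866.

[7] V. N. Dubinin and E. G. Prilepkina, J. Math. Anal. Appl. **499**, 125055 (2021).

[8] R. Ignat and V. Millot, Rev. Math. Phys. **18**, 119 (2006).

[9] S. Fishman, G. De Chiara, T. Calarco and G. Morigi, Phys. Rev. B **77**, 064111 (2008).

[10] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007), Sec. 9.

[11] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators* (Springer, 1992), Ch. 2.

[12] K. Mahler, Michigan Math. J. **11**, 257 (1964).
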